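# Excentric quotients and least common modifications, up to homeomorphism

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $X$ be a neat arithmetic quotient of a bounded symmetric domain. Zucker showed, for suitable fans, that the excentric Borel–Serre and toroidal compactifications of $X$ are homotopy equivalent. We prove that they are homeomorphic if and only if the edges of each cone of the fan lie in a chain of boundary components. This includes Zucker's fans, and excludes the perfect cone and Voronoi fans. For every admissible fan, the normalized least common modification is homeomorphic to the excentric Borel–Serre compactification, and the homotopy equivalence and the excentric Goresky–Tai conjecture hold.

**Contents.** Introduction. 1. Two compactifications of a vector space. 2. Locally symmetric varieties and their compactifications. 3. The least common modification. 4. Canonical extensions. References.

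## Introduction

Let $X=\Gamma\backslash D$ be a locally symmetric variety. As in [Z2], the underlying group is almost $\mathbb Q$-simple and $\Gamma$ is neat. The identity of $X$ seldom extends to a mapping between the Borel–Serre compactification $\overline X$ and a toroidal compactification $X^{\rm tor}$. One therefore compares them through a least common modification (LCM), the closure of $X$ in a product.

Goresky and Tai [GT] proved, for sufficiently fine fans, that the LCM of $X^{\rm tor}$ and the reductive Borel–Serre compactification has contractible fibers over $X^{\rm tor}$. Zucker treated the excentric quotients $\overline X^{\rm exc}$ and $X^{\rm tor,exc}$ of [HZ], for simplicial fans with full boundary. His main theorem states that both projections of their LCM have contractible fibers, so that the two spaces are homotopy equivalent [Z2: 3.1.1, 3.5.10, 3.5.11]. Later, Kato, Nakayama and Usui [KNU] avoided the subdivision in [GT] by using a space of ratios, which is weakly equivalent to $X^{\rm tor}$.

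These results concern homotopy type. We settle the question of homeomorphism, for all admissible fans. Call a fan *ordered* if, for each of its cones, the boundary components that contain the edges form a chain. Then

$$\overline X^{\rm exc}\ \text{and}\ X^{\rm tor,exc}\ \text{are homeomorphic}\iff\text{the fan is ordered.}$$

Zucker's fans are ordered, so his homotopy equivalence can be realized by a homeomorphism. On the other hand, the perfect cone and second Voronoi fans in genus $g\ge2$ give spaces that are homotopy equivalent but not homeomorphic.

We work with a normalization $\Lambda$ of the LCM. In [Z2] the two are identified, under the name of diagonality; we show in (3.5) that this is valid after passing to a subgroup of finite index, but not always. For every fan, $\Lambda\to\overline X^{\rm exc}$ is a uniform limit of homeomorphisms. The projection $\Lambda\to X^{\rm tor,exc}$ always has contractible fibers, and it is such a limit exactly when the fan is ordered (Theorem 3.1.1). The results of [Z2: §3] are not used.

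Section 1 contains the local calculations. The main one shows that a closure of the diagonal is a manifold-with-corners. It adapts Minty's parametrization of monotone graphs [Mi] to the toric moment mapping, whose use for such purposes is familiar from [NO]. In Section 2 we put linear coordinates on the Borel–Serre corners; for $GL_n$, a description of this kind is due to Brown [Br]. Section 3 proves the theorem, and Section 4 treats homogeneous vector bundles.

## 1. Two compactifications of a vector space

**(1.1) Definitions.** Let $U$ be a real vector space with a lattice and a flag $0=U_0\subsetneq\dots\subsetneq U_m=U$. Let $\ell_j$ be a linear form that vanishes on $U_{j-1}$ but not on $U_j$. Choose a complement $V_j$ to $U_{j-1}$ in $U_j$ on which $\ell_1,\dots,\ell_{j-1}$ vanish, and write $y=\sum y_j$ accordingly. Then $\ell_j(y)=\ell_j(y_j)$.

On $U^+=\{y:\text{all }\ell_j(y)>0\}$ we use the coordinates

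$$\xi_j=y_j/\ell_j(y),\qquad \rho_j=\ell_{j+1}(y)/\ell_j(y),\qquad\text{with }\ell_{m+1}=1.$$

They identify $U^+$ with the interior of

$$B=\Xi\times[0,\infty)^m,\qquad \Xi=\{\xi\in U:\text{all }\ell_j(\xi)=1\}.$$

Put $B_\infty=\{\rho_m=0\}$. For a polyhedral cone $\sigma$, let $\sigma^\circ$ be its relative interior and $\langle\sigma\rangle$ its span. Let $\sigma^\flat$ be the intersection of $B_\infty$ with the closure of $\sigma\cap U^+$ in $B$. It is a semialgebraic set.

For the second compactification, let $\Pi\subset U^*$ be a full-dimensional lattice polytope, dilated so that its lattice points $\chi$ embed the corresponding toric variety. Let $p(y)$ be the probability vector with entries proportional to $e^{\langle\chi,y\rangle}$. The closure $\overline U$ of $p(U)\simeq U$ is the non-negative part of the toric variety. We recall the following (see [F: §§4.1, 4.2]).

- The $U$-orbits $O_\sigma\simeq U/\langle\sigma\rangle$ are indexed by the normal cones $\sigma$ of $\Pi$.
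- The moment mapping $w(p)=\sum p_\chi\chi$ is a homeomorphism $\overline U\to\Pi$. It takes $O_\sigma$ onto the interior of the face where the elements of $\sigma^\circ$ attain their maximum.
- A sequence in $U$ converges to the class of $b$ in $O_\sigma$ if and only if it can be written

$$y_\nu=b_\nu+\sum_v q_{v,\nu}\,v,\qquad b_\nu\to b,\quad\text{all }q_{v,\nu}\to\infty,\tag{1.1.1}$$

where $v$ runs over generators of the edges of $\sigma$.

Every strictly convex rational polyhedral cone $\tau$ is a normal cone of some $\Pi$. The union $\overline U_\tau$ of the $O_\sigma$, for $\sigma$ a face of $\tau$, is open and independent of $\Pi$. Near a point of $O_\tau$ it is homeomorphic to the dual cone $\tau^\vee$ near $0$, with orbits corresponding to open faces.

Let $Z$ be the closure of the diagonal copy of $U^+$ in $B\times\overline U$. The following is a local form of [Z2: (3.4.8.2)].

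**Lemma 1.1.2.** *The part of $Z$ over $B_\infty$ is $\bigsqcup_\sigma\sigma^\flat\times O_\sigma$.*

*Proof.* If $y_\nu$ tends to a point of $B_\infty$, then all $\ell_j(y_\nu)\to\infty$. The limit is therefore unchanged if we add a bounded sequence, or multiply by scalars $t_\nu\ge1$. By (1.1.1) we get one inclusion. Conversely, a point of $\sigma^\flat$ is a limit of points $u_\nu\in\sigma^\circ\cap U^+$. If $t_\nu$ grows fast enough, $b+t_\nu u_\nu$ has the same limit in $B$, and it tends to the class of $b$ in $O_\sigma$. □

**(1.2) The closure of the diagonal.** Give $U$ an inner product that makes the $V_j$ orthogonal, and identify $U^*$ with $U$. Let $\operatorname{pr}$ be the orthogonal projection onto $\bigcap\ker\ell_j$. It preserves each $V_j$.

**Proposition 1.2.1.** *For small $\varepsilon>0$, the mapping*

$$\Psi(\xi,\rho,p)=(\xi+\operatorname{pr}w(p),\ \rho)$$

*is a homeomorphism from the part of $Z$ where all $\rho_j<\varepsilon$ onto $\Xi\times[0,\varepsilon)^m$.*

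*Proof.* Since $\overline U$ is compact, $\Psi$ is proper. For fixed $\rho$ with positive entries, it is a bounded continuous perturbation of the identity of $\Xi$, hence onto by Brouwer's theorem. Its image is closed, so $\Psi$ is surjective. It remains to prove injectivity.

We first choose $\varepsilon$. Consider the finitely many pairs $(\sigma_0,J)$ in which $\sigma_0$ is a face of some $\sigma\cap U_e$, $J$ is an interval of indices, and the forms $(\ell_j)_{j\in J}$ are linearly dependent on $\sigma_0$. For each pair, fix one non-trivial relation $\sum_J\beta_j\ell_j=0$ on $\sigma_0$. Take $\varepsilon$ so small that, for all these relations,

$$\sum_J\beta_jc_j\ne0\quad\text{whenever }c_j>0\text{ and }c_{j+1}<\varepsilon c_j.\tag{1.2.2}$$

This is possible because the first non-zero term dominates.

Let $(\xi,\rho,p)$ and $(\xi',\rho,p')$ have the same image. They are limits of sequences $y_\nu$ and $y'_\nu$ in $U^+$. Put $\delta=w(p)-w(p')$, so that $\xi-\xi'=-\operatorname{pr}\delta$. It suffices to show that $\delta=0$, so suppose otherwise.

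Let $a$ be the largest index such that $\delta|_{U_a}=0$ and either $a=0$ or $\rho_a=0$. Let $e$ be the first index after $a$ with $\rho_e=0$, or $e=m$ if there is none. Then $\delta|_{U_e}\ne0$. Put $J=\{a+1,\dots,e\}$ and $c_j=(\rho_j\cdots\rho_{e-1})^{-1}$ for $j\in J$. Modulo $U_a$,

$$y_\nu/\ell_e(y_\nu)\to\bar y=\sum_Jc_j\xi_j,\qquad y'_\nu/\ell_e(y'_\nu)\to\bar y'=\sum_Jc_j\xi'_j,$$

and we have

$$\langle\delta,\bar y-\bar y'\rangle=-\sum_Jc_j\,|(\operatorname{pr}\delta)_j|^2\le0.\tag{1.2.3}$$

*Suppose that $\rho_e>0$.* Then $e=m$, and both $\ell_m(y_\nu)$ and $\ell_m(y'_\nu)$ tend to $1/\rho_m$. Hence $\lim\langle\delta,y_\nu-y'_\nu\rangle\le0$.

Let $\mathrm{KL}(q,p)=\sum q_\chi\log(q_\chi/p_\chi)\in[0,\infty]$ be the relative entropy. It is lower semicontinuous and vanishes only for $q=p$. With $p_\nu=p(y_\nu)$ and $p'_\nu=p(y'_\nu)$, direct substitution gives

$$\langle\delta,y_\nu-y'_\nu\rangle=\mathrm{KL}(p',p_\nu)+\mathrm{KL}(p,p'_\nu)-\mathrm{KL}(p,p_\nu)-\mathrm{KL}(p',p'_\nu).$$

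The last two terms tend to $0$. Since $p\ne p'$, the lower limit is positive, a contradiction.

*Suppose that $\rho_e=0$.* Then $\ell_e(y_\nu)$ and $\ell_e(y'_\nu)$ tend to infinity. Let $p\in O_\sigma$. By (1.1.1), $y_\nu$ stays at bounded distance from $\sigma$. The image of $\sigma$ in $U/U_a$ is closed, so $\bar y$ lifts to some $y\in\sigma\cap U_e$.

Every element of $\sigma$ attains its maximum on $\Pi$ at $w(p)$, so $\delta\ge0$ on $\sigma$. Thus $\langle\delta,\bar y\rangle\ge0$, and likewise $\langle\delta,\bar y'\rangle\le0$. By (1.2.3), we get $\langle\delta,y\rangle=0$ and $(\operatorname{pr}\delta)_j=0$ for $j\in J$.

It follows that $\delta|_{U_e}$ is a non-trivial combination of the $\ell_j$ with $j\in J$, and that it vanishes on the smallest face $\sigma_0$ of $\sigma\cap U_e$ containing $y$. So $(\sigma_0,J)$ is one of our pairs. Evaluate its chosen relation at $y$, where $\ell_j(y)=c_j$. This contradicts (1.2.2). □

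**(1.3) Cones adapted to the flag.** Say that $\tau$ is *adapted* if each edge generator $v$ has an index $j$ such that $v\in U_j$ and $\ell_1(v),\dots,\ell_j(v)>0$, and if all indices $1,\dots,m$ occur. We normalize so that $\ell_j(v)=1$.

**Proposition 1.3.1.** *Let $\tau$ be adapted.*

*i) There is a homeomorphism $\tau^\vee\simeq[0,\infty)^m\times\mathbb R^{\dim U-m}$ with the following property. On the open face dual to $\sigma$, the $j$-th coordinate vanishes if and only if $\sigma$ has an edge of index $j$.*

*ii) For every $I\subset\{1,\dots,m\}$, the set $\tau^\flat\cap\{\rho_j=0\text{ for }j\in I\}$ is non-empty and contractible.*

*Proof.* i) For $x\in U^*$, let $t_j(x)$ be the minimum of $\langle x,v\rangle$ over the edges of index $j$. Write $x=\operatorname{pr}x+\sum a_i\ell_i$. Then $t_j(x)-a_j$ is a continuous function of $\operatorname{pr}x,a_1,\dots,a_{j-1}$. Hence $(t_1,\dots,t_m,\operatorname{pr})$ is a global coordinate system on $U^*$, and $\tau^\vee=\{\text{all }t_j\ge0\}$.

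ii) Choose an edge generator $v_i$ of each index. For $0\le s\le1$, put

$$H_s(y)=(1-s)y+s\sum_i\ell_i(y)v_i.$$

Let $\kappa_j=1+s\sum_{i>j}\rho_j\cdots\rho_{i-1}\ell_j(v_i)\ge1$, with $\kappa_{m+1}=1$. In coordinates, $H_s$ is

$$\xi_j\mapsto\kappa_j^{-1}\Big((1-s)\xi_j+s\sum_{i\ge j}\rho_j\cdots\rho_{i-1}(v_i)_j\Big),\qquad \rho_j\mapsto\rho_j\kappa_{j+1}/\kappa_j.$$

It therefore extends to a homotopy of $B$ that preserves the closure of $\tau\cap U^+$ and each locus $\rho_j=0$. The mapping $H_1$ depends only on $\rho$, and it sends all of $B$ into that closure. So the set in question is non-empty, and its identity is homotopic to a mapping that factors through an orthant. □

**(1.4) Approximation by homeomorphisms.** We use two results on topological manifolds.

(A) *Let $f:M\to M'$ be a proper surjection with contractible fibers, between metric manifolds without boundary of the same dimension. For every continuous $\epsilon:M\to(0,\infty)$, there is a homeomorphism $h$ with $\operatorname{dist}(h(x),f(x))<\epsilon(x)$ for all $x$.*

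This is the cell-like approximation theorem. It is due to Siebenmann [S] in dimensions other than 4, and to Quinn [Q] in dimension 4. In dimension 3 it rests on [Ar] and the Poincaré conjecture, proved by Perelman.

(B) *The homeomorphism group of a compact manifold is locally contractible* (Černavskii; Edwards–Kirby [EK]).

By a *torus bundle* we mean a fiber bundle whose fiber is a compact torus and whose transition functions are affine. A *morphism* maps fibers to fibers by affine isomorphisms.

**Lemma 1.4.1.** *Let $f:M\to M'$ be a morphism of torus bundles over compact manifolds-with-boundary of the same dimension. Suppose that $f$ is surjective, with contractible point inverses. Let $g_\nu:\partial M\to\partial M'$ be isomorphisms converging uniformly to $f|_{\partial M}$. Then for large $\nu$ they extend to isomorphisms $h_\nu:M\to M'$ that converge uniformly to $f$.*

*If the torus is trivial and $f$ is one-to-one over a compact set $K$ in the interior of $M'$, we can take $h_\nu=f$ over $K$.*

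*Proof.* Suppose first that the torus is trivial. Since $g_{\nu+1}g_\nu^{-1}\to1$, (B) gives a path of homeomorphisms $G_s:\partial M\to\partial M'$, for small $s>0$, with $G_{1/\nu}=g_\nu$ and $G_s\to G_0:=f|_{\partial M}$ as $s\to0$.

Attach external collars of length $1/\nu$ to both manifolds, and extend $f$ by $(x,s)\mapsto(G_s(x),s)$. The extension has contractible fibers, and over the new boundary it is $g_\nu$. Apply (A) over the complement of $K$ and the new boundary. Take the error at $x$ to be less than $1/\nu$, and less than the distance from the image of $x$ to the deleted set. The resulting homeomorphism extends by $f$ and $g_\nu$ to a continuous bijection of compact spaces. Finally, absorb the external collars in internal ones whose width tends to $0$.

In general, the mapping of bases has the same point inverses as $f$, so it is approximated by the case just treated. To lift the approximations, choose affine isomorphisms between nearby fibers of $M'$, depending continuously on the two base points and equal to the identity when these coincide. Local trivializations give such isomorphisms. Near the diagonal any two choices differ by small translations, so they can be averaged by a partition of unity.

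Composing $f$ with these isomorphisms gives lifts that converge to $f$. Over the boundary the lifts differ from $g_\nu$ by translations that tend to $0$. Extend these translations over a collar with a cut-off function, and correct the lifts by them. □

## 2. Locally symmetric varieties and their compactifications

**(2.1) Boundary components.** Let $n=\dim_{\mathbb R}X$. The letters $P,Q$ denote maximal rational parabolic subgroups. Let $U_P$ be the real vector group that is the center of the unipotent radical of $P$. Put $d_P=\dim U_P$ and $T_P=(\Gamma\cap U_P)\backslash U_P$. We recall some facts from [AMRT: II, §3; III, §§3, 4].

There is a decomposition

$$U_P(\mathbb C)\cdot D\simeq U_P\times F_P\times U_P,\tag{2.1.1}$$

with $F_P$ a manifold, in which $u+iv$ translates the first factor by $u$ and the last by $v$. The last coordinate $\Phi_P$ is equivariant for the stabilizer of the boundary component. One has $D=\Phi_P^{-1}(C_P)$ for an open self-adjoint homogeneous cone $C_P$.

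Write $Q<P$ when $C_Q$ is a proper rational boundary component of $C_P$; this is opposite to the order $\prec$ of [Z2]. Then $C_Q$ is the interior of the exposed face $\overline C_P\cap U_Q$. A non-zero rational vector of $\overline C_P$ lies in a unique $C_Q$ with $Q\le P$, and we call $Q$ its *support*. All positive combinations of a given finite set of such vectors lie in a single $C_Q$.

Proper rational parabolic subgroups $R$ correspond to chains $P_1<\dots<P_m$, through $R=\bigcap P_j$.

**Lemma 2.1.2.** *i) If $Q',Q''<P$ are incomparable, then $U_{Q'}+U_{Q''}\ne U_P$.*

*ii) No two of the numbers $d_P$ differ by exactly one.*

*Proof.* The rational root system has type $C$ or $BC$. For a maximal $\mathbb Q$-split torus in $P$, and in suitable coordinates, $U_P$ is the sum of the root spaces of $e_i+e_j$ with $1\le i\le j\le s$. Thus $d_P=sm_0+\binom s2m_1$, where $m_0,m_1\ge1$ are root multiplicities. This gives ii).

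The $Q<P$ that contain the torus correspond in the same way to subsets of $\{1,\dots,s\}$, ordered by inclusion. Choose the torus in both of the parabolic subgroups $P\cap Q'$ and $P\cap Q''$, and let $S',S''$ be the two subsets. For $i\in S'-S''$ and $j\in S''-S'$, the root $e_i+e_j$ occurs in neither $U_{Q'}$ nor $U_{Q''}$. □

**(2.2) Toroidal compactifications.** Let $\Sigma$ be any $\Gamma$-admissible collection of rational polyhedral cones, in the sense of [AMRT: III, §5]; we call it a *fan*. It need not be simplicial or projective. The support of a non-zero cone $\tau$ is the $P$ with $\tau^\circ\subset C_P$.

(2.2.1) *Definition.* A cone is *ordered* if the supports of its edges are totally ordered. A fan is ordered if all its cones are.

(2.2.2) *Examples.* In [Z2] the fans are simplicial, and each cone has an edge with the same support as the cone [Z2: (2.2.9)]. Applying this to two-dimensional faces, we see that they are ordered. The barycentric subdivision of any fan is ordered. For Siegel varieties of genus $g\ge2$, the perfect cone and second Voronoi fans are not ordered, since they contain the cone spanned by the forms $x_1^2$ and $x_2^2$.

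Let $X^\sharp=\Gamma\backslash D^\sharp$ be the real oriented blow-up (Kato–Nakayama space) of $X^{\rm tor}$; see [KU], [KNU]. It is compact, and $\Gamma$ acts freely and properly on $D^\sharp$. The space $D^\sharp$ is the union of $D$ and one stratum $U_P\times F_P\times O_\tau$ for each non-zero cone $\tau$, where $P$ is the support of $\tau$. We say that this stratum *lies over* $P$.

Near a point of the stratum, $D^\sharp$ is obtained from (2.1.1) by replacing the last factor $U=U_P$ by $\overline U_\tau$. Since $\tau^\vee$ is convex, $X^\sharp$ is a topological manifold-with-boundary, with interior $X$. One recovers $X^{\rm tor}$ by dividing each stratum by $\langle\tau\rangle$, acting on the first factor.

**(2.3) The Borel–Serre compactification.** Let $\overline X=\Gamma\backslash\overline D$ be as in [BS]. Let $R$ correspond to $P_1<\dots<P_m=P$. We call this the *chain* of each point of the face $e(R)$, and say that $e(R)$ lies over $P$.

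Apply (1.1) to $U=U_P$ with the flag $U_j=U_{P_j}$. Choose $\ell_j\ge0$ on $\overline C_P$, vanishing there exactly on $\overline C_P\cap U_{j-1}$. Then $C_P\subset U^+$. Moreover, any ordered cone whose set of edge supports is $\{P_1,\dots,P_m\}$ is adapted. Let $\Omega_j$ be the image of $C_{P_j}$ in $V_j\simeq U_j/U_{j-1}$.

**Proposition 2.3.1.** *The decomposition (2.1.1) extends to a homeomorphism of the Borel–Serre corner*

$$D(R)\simeq U_P\times F_P\times B_R,$$

*where $B_R$ is open in $B$ and $B_R\cap U^+=C_P$. The chain of a point is $\{P_j:\rho_j=0\}$. The set $B_R$ contains every $(\xi,0)$ with all $\xi_j\in\Omega_j$.*

*Proof.* With a suitable parameter $t>0$, the geodesic action for $Q$ is

$$t\circ x=\exp\big(i(t-1)\Phi_Q(x)\big)\,x.\tag{2.3.2}$$

Indeed, both sides commute with $Q(\mathbb R)^0$, which is transitive on $D$. At a base point, the homomorphism from $SL_2$ attached to $Q$ reduces the formula to the case of the upper half-plane.

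Let $Q<P$. The fibers of $\Phi_P$ in $D$ are orbits of a connected group that centralizes $U_P$. This group lies in $Q$ and preserves $\Phi_Q$. Hence $\Phi_Q=\varphi\circ\Phi_P$ for a continuous $\varphi:C_P\to C_Q$. The split center of a Levi subgroup of $P$ acts on $U_P$ by homotheties, so it too lies in $Q$, and $\varphi$ is homogeneous of degree one.

Compare the descriptions of $D$ by $\Phi_P$ and by $\Phi_Q$. For $y\in C_P$ and $v\in U_Q$, we see that $y+v\in C_P$ if and only if $\varphi(y)+v\in C_Q$, and then $\varphi(y+v)=\varphi(y)+v$. So $y-\varphi(y)$ depends only on $y$ modulo $U_Q$, and it lies in $\overline C_P$.

Apply this to each pair $P_{j-1}<P_j$. We obtain continuous homogeneous sections $\theta_j:\Omega_j\to\overline C_{P_j}$, with $\theta_1$ the identity, such that

$$(\eta_1,\dots,\eta_m)\mapsto y=\sum\theta_j(\eta_j)$$

is a homeomorphism $\prod\Omega_j\to C_P$, and $\Phi_{P_j}=\sum_{i\le j}\theta_i(\eta_i)$. By (2.3.2), the geodesic action for $P_j$ multiplies $\eta_1,\dots,\eta_j$ by $t$ and fixes all other coordinates.

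Put $a_j=\ell_j(\eta_j)$ and $a_{m+1}=1$. Then $D(R)$ has coordinates in $U_P\times F_P$, together with

$$\hat\eta_j=\eta_j/a_j\in\Omega_j,\qquad r_j=a_{j+1}/a_j\in[0,\infty).$$

Let $\beta_j=\sum_{i>j}r_{j+1}\cdots r_{i-1}\,\theta_i(\hat\eta_i)_j$, a continuous function of the coordinates of index greater than $j$. Let $\kappa_j=1+r_j\ell_j(\beta_j)\ge1$, with $\kappa_{m+1}=1$. Then

$$\xi_j=(\hat\eta_j+r_j\beta_j)/\kappa_j,\qquad\rho_j=r_j\kappa_{j+1}/\kappa_j.$$

These formulas are continuous on the corner. They are inverted, by descending induction on $j$, by

$$r_j=\frac{\rho_j}{\kappa_{j+1}-\rho_j\ell_j(\beta_j)},\qquad\hat\eta_j=\kappa_j\xi_j-r_j\beta_j.$$

The image is the open set on which, successively, the denominators are positive and $\hat\eta_j\in\Omega_j$. The last two assertions can be read off the formulas. □

**(2.4) Excentric quotients.** In $\overline D$ and in $D^\sharp$, divide the part over $P$ by $U_P$, for every $P$, and then divide by $\Gamma$. The results are the compactifications $\overline X^{\rm exc}$ and $X^{\rm tor,exc}$ [Z2: (2.2.18), (2.3.4)]. Both map to the Baily–Borel compactification $X^*$.

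Suppose that $\gamma\in\Gamma$ preserves the $U_P$-orbit of a point over $P$. Then it preserves a $U_P$-orbit in $D$. For $e(R)$, this holds because $\Gamma\cap R$ and $U_P$ preserve the canonical cross-sections of the geodesic action. For the stratum of $\tau$, it holds because $\gamma$ fixes a point of $F_P$ and the sum of the primitive edge generators of $\tau$. Since $T_P$ is compact, a power of $\gamma$ lies in $U_P$, and then $\gamma\in U_P$ by neatness.

By properness of the action, each point over $P$ therefore has a neighborhood $T_P\times W$ in $\overline X$ or $X^\sharp$. We call it a *chart*. Its boundary points lie over subgroups $Q\le P$, and the excentric quotient collapses the $T_Q$-orbits there. In particular, both excentric spaces are locally conical, so they are Euclidean neighborhood retracts.

## 3. The least common modification

**(3.1) Main result.** Let $\widetilde L$ be the closure of the diagonal copy of $D$ in $\overline D\times D^\sharp$. Put $L=\Gamma\backslash\widetilde L$, with projections $f_1:L\to\overline X$ and $f_2:L\to X^\sharp$.

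We will see that the two coordinates of a boundary point of $\widetilde L$ lie over the same $P$. So $L$ also has an excentric quotient, which we denote $\Lambda$. It comes with mappings

$$\overline X^{\rm exc}\xleftarrow{\ \pi_1\ }\Lambda\xrightarrow{\ \pi_2\ }X^{\rm tor,exc}.$$

Call a homeomorphism between two of these spaces *stratified* if it preserves the part over each stratum of $X^*$.

**Theorem 3.1.1.** *Let $\Sigma$ be any admissible fan.*

*i) The projection $\pi_1$ is a uniform limit of stratified homeomorphisms.*

*ii) Both $\pi_1$ and $\pi_2$ have contractible fibers and are homotopy equivalences.*

*iii) The following are equivalent:*

- *(a) $\Sigma$ is ordered;*
- *(b) $\pi_2$ is a uniform limit of stratified homeomorphisms;*
- *(c) $X^{\rm tor,exc}$ and $\overline X^{\rm exc}$ are homeomorphic;*
- *(d) every point of $X^{\rm tor,exc}$ has a neighborhood homeomorphic to an open subset of $\overline X^{\rm exc}$.*

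*The homeomorphisms in i) and (b) can be taken to be the identity on any given compact subset of $X$.*

**Corollary 3.1.2.** *If $\Sigma$ is ordered, the homotopy class $\pi_1\pi_2^{-1}$ contains a stratified homeomorphism $k:X^{\rm tor,exc}\to\overline X^{\rm exc}$. It can be chosen to be the identity on a given compact subset of $X$, and to commute with the mappings to $X^*$ up to any prescribed error.*

*Proof.* Take $k=h_1h_2^{-1}$, with $h_i$ a stratified homeomorphism close to $\pi_i$. Sufficiently close mappings into a compact neighborhood retract are homotopic. □

We prove i), ii) and (a)⇒(b) in (3.2) and (3.3). Given i), the implications (b)⇒(c)⇒(d) are clear. We prove (d)⇒(a) in (3.4).

**(3.2) Corners and fibers.** The first step sorts coordinates by their rates of growth, as in the space of ratios of [KNU].

**Lemma 3.2.1.** *Suppose that a sequence in $D$ converges to a point of the stratum of $\tau$ in $D^\sharp$, lying over $P$. Then a subsequence converges in $\overline D$ to a point over $P$. If $\tau$ is ordered, the chain of that point consists of supports of edges of $\tau$.*

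*Proof.* The coordinates in $U_P\times F_P$ converge, and the last coordinate $y_\nu$ has the form (1.1.1). Pass to a subsequence on which all ratios of the $q_{v,\nu}$ converge in $[0,\infty]$. This sorts the edges into classes $E_1,E_2,\dots$ of decreasing order of growth.

Let $P_1<\dots<P_m=P$ be the distinct supports of the sums $\sum_{v\in E_1\cup\dots\cup E_a}v$. Let $P_j$ first occur for $a=a(j)$, and let $q^{(j)}_\nu$ be a coefficient from $E_{a(j)}$. The earlier classes lie in $U_{j-1}$. Hence, modulo $U_{j-1}$, the sequence $y_\nu/q_\nu^{(j)}$ tends to a positive combination of $E_{a(j)}$, which lies in $\Omega_j$.

Thus $\xi_j$ converges in $\Omega_j$ and $\rho_j\to0$ for all $j$, and Proposition 2.3.1 applies. If $\tau$ is ordered, the support of a sum of edge generators is the largest of their supports. □

It follows that the two coordinates of a boundary point of $\widetilde L$ lie over the same $P$, and that $\widetilde L\to D^\sharp$ is proper. Hence $L$ is compact, and $f_1,f_2$ are surjective.

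We write $I(x)$ for the chain of $x\in\overline D$, which is empty on $D$. A point of $\widetilde L$ is given the chain of its first coordinate. A point of $D^\sharp$ in the stratum of an ordered cone is given the chain of supports of the edges. A chart $T_P\times W$ at $x$ is a *corner chart* if $W$ is open in some $[0,\infty)^{I(x)}\times\mathbb R^s$, and the chain of each point is the set of its vanishing corner coordinates.

The space $\overline X$ has corner charts. By Proposition 1.3.1 i), so does $X^\sharp$ along the strata of ordered cones.

**Proposition 3.2.2.** *The space $L$ has corner charts. The fibers of $f_1$ and $f_2$ are contractible.*

*Proof.* Consider a point of $\widetilde L$ with first coordinate in $e(R)$ and second coordinate in the stratum of $\tau$. Choose $\Pi$ with $\tau$ as a normal cone. By (2.2) and Proposition 2.3.1, a neighborhood of the point is open in $U_P\times F_P\times Z$, and the point itself has $\rho=0$. Proposition 1.2.1 gives a corner chart, because $\Psi$ preserves $\rho$.

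So each $f_i$ is a mapping of compact manifolds-with-boundary that is the identity over the common interior $X$. Let $O$ be an open half-ball about a boundary point $z$ of the target. Then $f_i^{-1}(O)$ is a manifold-with-boundary whose interior is $O\cap X$. It is therefore contractible. These sets form a neighborhood basis of the fiber $f_i^{-1}(z)$.

By Lemma 1.1.2, the fiber is locally homeomorphic either to $\tau^\flat$ or to a union of open faces of $\Pi$. It is thus locally contractible, and so is a retract of one of its neighborhoods. Being a retract of some $f_i^{-1}(O)$, it is contractible. □

**(3.3) Construction of the homeomorphisms.** Let $Y$ be $\overline X$, or $L$, or $X^\sharp$ with $\Sigma$ ordered. For a chain $I$, let $Y_I\subset Y$ be the image of $\{x:I(x)\supset I\}$.

The members of a chain have distinct $d_P$, so no chain contains two different $\Gamma$-conjugates of $I$. The corner charts then show that $Y_I$ is a compact manifold of dimension $n-|I|$, with boundary $\bigcup_{J\supsetneq I}Y_J$. If $P$ is the largest member of $I$, the $U_P$-orbits make $Y_I$ a torus bundle over a compact manifold-with-boundary. For $I=\emptyset$ we have $Y_I=Y$, and we use the trivial torus.

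Let $f:L\to Y$ be $f_1$, or $f_2$ when $\Sigma$ is ordered.

**Lemma 3.3.1.** *For every $I$, the mapping $f$ induces a surjective morphism of torus bundles $L_I\to Y_I$ with contractible point inverses.*

*Proof.* The mapping $f$ is equivariant in the charts. For $f_1$ we have $L_I=f_1^{-1}(\overline X_I)$, and Proposition 3.2.2 applies.

For $f_2$, Lemma 3.2.1 gives $f_2(L_I)\subset X^\sharp_I$. Let $z\in D^\sharp$ lie in the stratum of $\tau\ne0$, with $I(z)\supset I$, and let $R$ correspond to $I(z)$. By the same lemma, every sequence in $D$ that tends to $z$ has a subsequence converging in $D(R)$. Lemma 1.1.2 then identifies the fiber over $z$ with all of $\tau^\flat$. Its intersection with $L_I$ is one of the sets of Proposition 1.3.1 ii). □

*Proof of Theorem 3.1.1, except for (d)⇒(a).* There are finitely many chains modulo $\Gamma$. By descending induction on $|I|$, we construct compatible isomorphisms of torus bundles $h_\nu:L_I\to Y_I$ that converge uniformly to $f$.

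Suppose that this is done for all longer chains. The isomorphisms already constructed combine to homeomorphisms $\partial L_I\to\partial Y_I$. On each $L_J$ with $J\supsetneq I$ they are affine on the torus fibers and close to $f$, so they have the same linear part as $f$. They therefore respect the subtorus that belongs to $I$. By Lemmas 3.3.1 and 1.4.1, they extend over $L_I$. Two different spaces $L_I$ with the same $|I|$ meet only along their boundaries, so the extensions are compatible.

At $I=\emptyset$ we get homeomorphisms $h_\nu:L\to Y$, which we may take to be the identity on a given compact subset of $X$. They map each $L_I$ onto $Y_I$, so they preserve the part over each $P$. There they carry $T_P$-orbits onto $T_P$-orbits. Hence they descend to stratified homeomorphisms of the excentric quotients, and these converge uniformly to the projection. This proves i) and (a)⇒(b).

Now let $\Sigma$ be arbitrary. Each $f_i$ maps $T_P$-orbits bijectively onto $T_P$-orbits, so $\pi_i$ has the same fibers as $f_i$. These are contractible. By i) and (2.4), the three excentric spaces are compact Euclidean neighborhood retracts. A surjection between such spaces with contractible fibers is a homotopy equivalence [La]. This proves ii). □

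**(3.4) Fans that are not ordered.** A homeomorphism need not respect the given strata, so we must recover them from the topology. For a point $x$ of either excentric space $Y$, put

$$c(x)=n+1-\min\{q:H^q(Y,Y-x;\mathbb Q)\ne0\}.$$

On $X$ we have $c=1$.

**Lemma 3.4.1.** *If $x$ lies over $P$ and comes from a point with a corner chart, then $c(x)=d_P$.*

*Proof.* Let $P_1<\dots<P_m=P$ be the chain. A neighborhood of $x$ is

$$\big((T_P\times[0,\infty)^m)/\!\sim\big)\times\mathbb R^{n-d_P-m},$$

where $T_{P_j}$ is collapsed when $j$ is the largest index with $t_j=0$. This is an open cone with vertex $x$. So the local cohomology is its cohomology with compact supports.

The closed subset where $t_j=0$ for some $j\ge2$ has the half-line $t_1\ge0$ as a factor, so it contributes nothing. Its complement is

$$\operatorname{cone}(T_{P_1})\times(T_P/T_{P_1})\times\mathbb R^{n-d_P-1}.$$

The cohomology with compact supports of this space begins in degree $2+(n-d_P-1)$. □

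The same model shows that each point $x\in\overline X^{\rm exc}$ has the following properties.

1. Near $x$ we have $c\le c(x)$.
2. If $c(x)\ge2$, then near $x$ the level set $\{c=c(x)\}$ is a manifold-with-boundary of dimension $n-c(x)-1$. If $x$ is not on its boundary, then $c=1$ at the nearby points outside it.
3. There are arbitrarily small neighborhoods of $x$ in which the non-empty level sets $\{c=d\}$ with $d\ge2$ are connected, and in which, of any two of these, the closure of the lower meets the higher.

*Proof of (d)⇒(a).* Suppose that (d) holds and that $\Sigma$ is not ordered. Let $\tau$ be a minimal cone that is not ordered, and let $P$ be its support. Put $d=d_P\ge2$ and $e=\dim\tau$.

Let $z\in X^{\rm tor,exc}$ lie in the stratum of $\tau$. By (d), properties 1–3 hold at $z$. A neighborhood of $z$ is

$$\big((T_P\times\tau^\vee/\tau^\perp)/\!\sim\big)\times\mathbb R^{n-d-e},\tag{3.4.2}$$

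where $T_Q$ is collapsed over the open face dual to each face of support $Q$. The proper faces of $\tau$ are ordered, so Lemma 3.4.1 gives $c$ on their strata. On the stratum of $\tau$, the function $c$ is constant near $z$.

*Case 1: no proper face of $\tau$ has support $P$.* Then the relative boundary of $\tau$ misses $C_P$, so $\tau=\overline C_P\cap\langle\tau\rangle$ by convexity.

Let $\sigma$ be a face of support $Q$, and take $y\in\sigma^\circ$. For $y'\in\tau\cap U_Q$ and small $t>0$, we have $y-ty'\in C_Q\cap\langle\tau\rangle\subset\tau$. Hence $y'\in\sigma$. Thus $\sigma=\tau\cap U_Q$, and distinct faces have distinct supports. But an ordered two-dimensional cone has the same support as one of its edges. So no two-dimensional face is ordered, and minimality gives $e=2$.

Let $Q',Q''$ be the supports of the two edges. Then (3.4.2) is the product of $\mathbb R^{n-d-2}$ with the cone on the double mapping cylinder of

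$$T_P/T_{Q'}\leftarrow T_P\to T_P/T_{Q''}.$$

This cylinder is connected. By Mayer–Vietoris, its first Betti number is $\dim U_P/(U_{Q'}+U_{Q''})$, which is positive by Lemma 2.1.2 i). Hence $c(z)=d+1$. By Lemmas 3.4.1 and 2.1.2 ii), this value does not occur on $\overline X^{\rm exc}$, a contradiction.

*Case 2: some proper face of $\tau$ has support $P$.* Then $e\ge3$, and the value $c=d$ occurs arbitrarily near $z$. By property 1, $c(z)\ge d$. If $c(z)>d$, the level set through $z$ would be the stratum of $\tau$, a manifold without boundary. This contradicts property 2. Thus $c(z)=d$, and $c=d_Q$ at all points of (3.4.2) that lie over $Q$.

Each level set $\{c=d'\}$ with $d'\ge2$ is therefore a disjoint union of relatively closed pieces, one for each support $Q$ of a face with $d_Q=d'$. Every piece has $z$ in its closure. The closure of the piece for $Q$ meets the piece for $Q'$ only if $Q\le Q'$. By property 3, the supports with $d_Q\ge2$ form a chain.

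Let $S\simeq S^{e-2}$ be the boundary of a cross-section of $\tau$. Let $\Delta\subset S$ be the subcomplex given by the faces of support different from $P$. It is non-empty. A face whose support has $d_Q=1$ is an edge. The other faces in $\Delta$, if there are any, lie in the single face $\tau\cap U_{Q_0}$, where $Q_0$ is the largest of their supports. So $\Delta$ consists of isolated points and at most one closed face of positive dimension.

If $\Delta$ were connected, it would be one proper face, hence ordered. All edges outside it have support $P$, so $\tau$ would be ordered. Therefore $\Delta$ is disconnected.

Near $z$, the set $\{c=d\}$ is $\operatorname{cone}(\Delta')\times\mathbb R^{n-d-e}$, where $\Delta'$ is the union of the cells dual to the faces of $S$ outside $\Delta$. In the barycentric subdivision, $\Delta'$ is a deformation retract of $S-\Delta$. Alexander duality gives

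$$\widetilde H_{e-3}(\Delta')\simeq\widetilde H^0(\Delta)\ne0.$$

So $\{c=d\}$ has non-zero local homology at $z$ in degree $n-d-2$. This is impossible for a manifold-with-boundary of dimension $n-d-1$, and it contradicts property 2. The theorem is proved. □

**(3.5) Diagonality.** The pair $(\pi_1,\pi_2)$ defines a surjection

$$\mu:\Lambda\to\operatorname{LCM}(\overline X^{\rm exc},X^{\rm tor,exc}).$$

When $\mu$ is injective, Theorem 3.1.1 holds for the LCM itself.

**Proposition 3.5.1.** *i) The mapping $\mu$ is locally injective. The LCM is homeomorphic to $\overline X^{\rm exc}$ if and only if $\mu$ is injective.*

*ii) Given $\Sigma$, there is a subgroup of finite index in $\Gamma$ such that $\mu$ is injective for all of its subgroups of finite index.*

*Proof.* i) Charts $T_P\times W_1$ and $T_P\times W_2$ of $\overline X$ and $X^\sharp$ give a chart $T_P\times W$ of $L$, with $W\subset W_1\times W_2$. The three quotients collapse the same subtori, so $\mu$ is locally injective.

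The boundary of the LCM therefore has dimension at most $n-2$, as does that of $\overline X^{\rm exc}\simeq\Lambda$. For $O$ open in either space, $\dim H_c^n(O;\mathbb Q)$ is thus the number of components of $O\cap X$. In $\overline X^{\rm exc}$ this number is one whenever $O$ is connected. In the LCM it is at least two for a small connected neighborhood of a point with two preimages. Together with Theorem 3.1.1 i), this proves the equivalence.

ii) The part of $\overline D$ over $P$ is $U_P\times F_P\times\overline D_{\ell,P}$, where $\overline D_{\ell,P}$ is the Borel–Serre space of $C_P/\mathbb R_{>0}$. The image $\Gamma_\ell$ of $\Gamma\cap P$ in $GL(U_P)$ acts properly on $\overline D_{\ell,P}$. By Lemmas 1.1.2 and 3.2.1, the fiber of $\widetilde L$ over a point in the stratum of $\tau$ projects injectively onto a compact set $K_\tau\subset\overline D_{\ell,P}$ that depends only on $\tau$.

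Two points of $\Lambda$ with the same image have representatives $(x,z)$ and $(x',z)$ with $x'\in\gamma U_Px$. If the points are distinct, $\gamma$ gives a non-trivial element of $\Gamma_\ell$ with $\gamma K_\tau\cap K_\tau\ne\emptyset$. There are finitely many such elements for each $\tau$, and finitely many $\tau$ modulo $\Gamma$. A sufficiently deep principal congruence subgroup for the adjoint representation excludes them all. □

(3.5.2) *Example.* At a cusp of a Hilbert modular surface, let $\gamma$ generate $\Gamma_\ell\simeq\mathbb Z$. Take the fan with edges $\gamma^jv$, for one rational $v\in C_P$. A two-dimensional cone maps onto the whole circle $\Gamma_\ell\backslash C_P/\mathbb R_{>0}$. Over the corresponding point of $X^{\rm tor,exc}$, the fiber of the LCM is this circle, while the fiber of $\Lambda$ is an interval. This realizes the configuration of [Z2: (1.3.6)]. Thus a theorem for all fans requires $\Lambda$ in place of the LCM.

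## 4. Canonical extensions

**(4.1) Invariant extensions.** Let $\mathcal E$ be a homogeneous vector bundle on $X$. Call an extension of $\mathcal E$ to an excentric space *invariant* if, near each point over $P$, it has a frame given on $D$ by $U_P$-invariant sections.

The canonical extensions $\overline{\mathcal E}^{\rm exc}$ and $\mathcal E^{\rm tor,exc}$ are invariant by their construction. The first has local frames invariant under the unipotent radical and the geodesic action [Z1: 1.10]. The second has local frames invariant under $U_P(\mathbb C)$ ([Mu], [Z2: (4.3)]). Their pullbacks to $\Lambda$ are then invariant too.

**Proposition 4.1.1.** *Any two invariant extensions $\mathcal E_1,\mathcal E_2$ of $\mathcal E$ to $\Lambda$ are isomorphic as topological vector bundles.*

*Proof.* Take finitely many corner charts $T_P\times W$ of $L$, with compactly supported functions $\phi\ge0$ on the $W$'s whose positivity sets cover $\partial L$. In each chart, add $s\phi$ to every corner coordinate. For small $s$, the composite of these mappings is a homotopy $\psi_s:L\to L$, with $\psi_0=1$ and $\psi_s(L)\subset X$ for $s>0$.

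A chart for $P$ contains points over $Q$ only if $Q\le P$. So near the orbit of a point over $Q$, each of the mappings commutes with $T_Q$. By compactness, there are $s_0>0$ and finitely many charts covering $\partial L$ with the following property. On each of them, all $\psi_s$ with $s\le s_0$ commute with the torus of the chart, and take values in the domains of invariant frames of both bundles.

Pull back $\mathcal E_i$ and these frames along $L\times[0,s_0]\to L\to\Lambda$. The transition functions are constant on the collapsed orbits. They therefore define a bundle $\mathcal F_i$ on $\Lambda\times[0,s_0]$, whose restriction at $s=0$ is $\mathcal E_i$.

At $s=s_0$, both systems of frames are frames of $\psi_{s_0}^*\mathcal E$. The transition functions between the two systems are again constant on the collapsed orbits. So $\mathcal F_1$ and $\mathcal F_2$ are isomorphic at $s=s_0$, and hence at $s=0$ by homotopy invariance. □

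**(4.2) The excentric Goresky–Tai conjecture.** We deduce Conjecture A′ of [Z2: (4.4)], established there for Zucker's fans, with no condition on the fan.

**Theorem 4.2.1.** *For every admissible $\Sigma$, and every $k$ in the homotopy class $\pi_1\pi_2^{-1}$,*

$$k^*\overline{\mathcal E}^{\rm exc}\simeq\mathcal E^{\rm tor,exc}$$

*for all homogeneous vector bundles $\mathcal E$. One can choose $k$ to be a homeomorphism if and only if $\Sigma$ is ordered.*

*Proof.* Proposition 4.1.1 gives $\pi_1^*\overline{\mathcal E}^{\rm exc}\simeq\pi_2^*\mathcal E^{\rm tor,exc}$. Pull this back by a homotopy inverse of $\pi_2$. The last assertion follows from Theorem 3.1.1 and Corollary 3.1.2. □

## References

[AMRT] Ash, A., Mumford, D., Rapoport, M., Tai, Y.-S., *Smooth Compactification of Locally Symmetric Varieties*. Math. Sci. Press, 1975.

[Ar] Armentrout, S., *Cellular decompositions of 3-manifolds that yield 3-manifolds*. Mem. Amer. Math. Soc. **107** (1971).

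[BS] Borel, A., Serre, J.-P., *Corners and arithmetic groups*. Comment. Math. Helv. **48** (1973), 436–491.

[Br] Brown, F., *Bordifications of the moduli spaces of tropical curves and abelian varieties, and unstable cohomology of $GL_g(\mathbb Z)$ and $SL_g(\mathbb Z)$*. arXiv:2309.12753.

[EK] Edwards, R., Kirby, R., *Deformations of spaces of imbeddings*. Ann. of Math. **93** (1971), 63–88.

[F] Fulton, W., *Introduction to Toric Varieties*. Ann. of Math. Studies **131**, 1993.

[GT] Goresky, M., Tai, Y.-S., *Toroidal and reductive Borel–Serre compactifications of locally symmetric spaces*. Amer. J. Math. **121** (1999), 1095–1151.

[HZ] Harris, M., Zucker, S., *Boundary cohomology of Shimura varieties, II: Hodge theory at the boundary*. Invent. Math. **116** (1994), 243–307.

[KNU] Kato, K., Nakayama, C., Usui, S., *Toroidal compactifications and Borel–Serre compactifications*. arXiv:2107.10999.

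[KU] Kato, K., Usui, S., *Classifying Spaces of Degenerating Polarized Hodge Structures*. Ann. of Math. Studies **169**, 2009.

[La] Lacher, R. C., *Cell-like mappings, I*. Pacific J. Math. **30** (1969), 717–731.

[Mi] Minty, G., *Monotone (nonlinear) operators in Hilbert space*. Duke Math. J. **29** (1962), 341–346.

[Mu] Mumford, D., *Hirzebruch's proportionality theorem in the non-compact case*. Invent. Math. **42** (1977), 239–272.

[NO] Nakayama, C., Ogus, A., *Relative rounding in toric and logarithmic geometry*. Geom. Topol. **14** (2010), 2189–2241.

[Q] Quinn, F., *Ends of maps, III: Dimensions 4 and 5*. J. Differential Geom. **17** (1982), 503–521.

[S] Siebenmann, L., *Approximating cellular maps by homeomorphisms*. Topology **11** (1972), 271–294.

[Z1] Zucker, S., *On the reductive Borel–Serre compactification: $L^p$-cohomology of arithmetic groups (for large $p$)*. Amer. J. Math. **123** (2001), 951–984.

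[Z2] Zucker, S., *On the reductive Borel–Serre compactification, II: Excentric quotients and least common modifications*. arXiv:math/0609422.
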